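# Mackey functors on finite groupoids as weighted biset functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakaoka and Ganter identified biset functors with the Mackey functors on finite groupoids that satisfy Def∘Inf = id. We extend this equivalence, over any commutative ring, to Mackey functors for which Def∘Inf is merely invertible for minimal normal subgroups. We extend it further to a class containing every Mackey functor with injective inflations. Bisets are replaced by explicit bisets weighted by chief factors. We also determine all powers of the ideal of deflation relations, and their intersection. Over a ℚ-algebra, the first of these equivalences extends to derived categories. The original equivalence does not, and we compute the defect in every degree.

## 1. Introduction

### Setting

Groups are finite unless stated otherwise, and $R$ is a nonzero commutative ring. For an $R$-linear category $A$, we write $A(G,H)$ for the morphisms from $G$ to $H$. An *$A$-module* is a linear functor $A\to R\text{-Mod}$. Let $\mathcal G$ be the category of groups and conjugacy classes of homomorphisms, and let $\mathcal S$ be the category of groups and surjections. The free $R$-module on a set $X$ is written $RX$ or $R[X]$.

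Let $B$ be the $R$-linear biset category [Bo], and let $T$ be the following span category. Its objects are groups. The module $T(G,H)$ is free on the homomorphisms $(a,b):L\to H\times G$, taken up to isomorphism of $L$ and conjugation in $H\times G$. The corresponding basis element is written $a_*b^*$. For $b:L\to H$ and $c:L'\to H$, composition is

$$
a_*b^*\circ c_*d^*=\sum_{h\in b(L)\backslash H/c(L')}(a\pi)_*(d\pi')^*, \tag{1}
$$

where $\pi,\pi'$ are the projections of
$$P_h=\{(l,l')\in L\times L' : b(l)=hc(l')h^{-1}\}.$$

Up to additive completion, $T$ is the linear category of spans of finite groupoids. Its modules are the Mackey functors on Nakaoka's 2-category $\mathbb S$ ([N1, §5.2], [DH, §1]). We call them simply *Mackey functors*.

For a surjection $p:E\to G$, put
$$t_p=p_*p^*\in T(G,G).$$
This is inflation followed by deflation. A Mackey functor is *deflative* if every $t_p$ acts as the identity.

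### Previous results

The main theorem of Nakaoka [N1] says that deflative Mackey functors are equivalent to biset functors, that is, to $B$-modules. Ganter [Ga, Appendix A] obtained it independently. Nakaoka [N2] showed that this subcategory is reflective and monoidal. The strongest version I know is that of Dell'Ambrogio and Huglo [DH]. They derive the equivalence from a pseudofunctor from spans to bisets, and identify biset functors with a reflective tensor ideal of Mackey functors.

All these equivalences require $t_p=1$, and all concern abelian categories rather than derived ones.

Separately, Knop [Kn] twisted the composition of relations by scalar degree functions. Barker and Öğüt [BÖ] constructed scalar deformations of $B$ using a cocycle of Boltje and Danz [BD]. The twist in (2) below is a non-scalar refinement of that idea.

### New results

Call a surjection $p:E\to G$ *minimal* if its kernel is a minimal normal subgroup of $E$. Its *type* $V(p)$ is the isomorphism class of $\ker p$ together with its outer $G$-action. We call a Mackey functor

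- **weakly deflative** if $t_p$ acts invertibly for every minimal $p$;
- **tame** if, for minimal $p$, the action of $t_p$ depends only on $V(p)$.

Let $\Sigma(G)$ be the set of types over $G$. Let $K(G)$ be the free abelian group on $\Sigma(G)$, and let $K^+(G)$ be the submonoid of nonnegative combinations. For $x=\sum x_VV\in K^+(G)$, put $|x|=\sum x_V$. Section 2 defines pullback maps on $K$, and a class $[N]\in K^+(G)$ for every group $N$ with a $G$-action.

The **weighted biset category** $W$ has groups as objects. The module $W(G,H)$ is generated by symbols $\langle L,a,b,w\rangle$, with $(a,b):L\to H\times G$ and $w\in K(L)$. They are taken up to isomorphism and conjugation, subject to
$$\langle L',aq,bq,q^*w\rangle=\langle L,a,b,w\rangle\qquad\text{for surjective }q:L'\to L.$$
A basis is given by the *reduced* symbols: those for which no nonidentity element of $\ker(a,b)$ has trivial outer action on every type occurring in $w$. In the notation of (1), composition is

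$$
\langle L,a,b,w\rangle\circ\langle L',c,d,w'\rangle
=\sum_h\big\langle P_h,\ a\pi,\ d\pi',\ \pi^*w+\pi'^*w'+[k_h]\big\rangle. \tag{2}
$$

Here $k_h=b(\ker a)\cap h\,c(\ker d)h^{-1}$, and $P_h$ acts on $k_h$ by conjugation through $b\pi$.

The reduced symbols with $w=0$ correspond to transitive bisets. There are functors

$$
\Phi:T\to W,\qquad a_*b^*\mapsto\langle L,a,b,[\ker(a,b)]\rangle,
$$
$$
\varepsilon:W\to B,\qquad \langle L,a,b,w\rangle\mapsto (H\times G)/(a,b)(L).
$$

Let $W^+\subset W$ be spanned by the reduced symbols with $w-[\ker(a,b)]\in K^+(L)$.

**Theorem A.** *Let $R$ be arbitrary.*

1. *$\Phi$ is the universal linear functor that inverts $t_p$ for all minimal $p$. Restriction along $\Phi$ is an equivalence*
$$W\text{-Mod}\ \simeq\ \{\text{weakly deflative Mackey functors}\}.$$
2. *The image of $\Phi$ is $W^+$, and restriction is an equivalence*
$$W^+\text{-Mod}\ \simeq\ \{\text{tame Mackey functors}\}.$$
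*Every Mackey functor with injective inflation maps is tame.*

Let $I\subset T$ be the ideal generated by all $t_p-1$, and let $J=\ker\varepsilon$.

**Theorem B.** *Let $R$ be arbitrary.*

1. *For all $n\ge1$, $\Phi$ induces an isomorphism $T/I^n\cong W/J^n$. The module $(T/I^n)(G,H)$ is free, with a basis indexed by the reduced symbols $\langle L,a,b,x\rangle$ with $x\in K^+(L)$ and $|x|<n$.*
2. *We have $\bigcap_n I^n=\ker\Phi$. The tame Mackey functors are exactly the subquotients of products of finite iterated extensions of biset functors.*

The case $n=1$ says that $T/I\cong B$, which is the Nakaoka–Ganter theorem. The case $n=2$ shows that $I\ne I^2$, so biset functors are never closed under extensions in Mackey functors. Weakly deflative functors are closed under extensions, by the five lemma.

**Theorem C.** *Let $R$ be a $\mathbb Q$-algebra.*

1. *Restriction $D(W)\to D(T)$ between unbounded derived categories of modules is fully faithful. Its essential image consists of the complexes with weakly deflative homology. In particular, $\operatorname{Ext}^*_T(M,M')\cong\operatorname{Ext}^*_W(M,M')$ for all weakly deflative $M,M'$.*
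2. *For all groups $G,H$, all biset functors $M$ and all $n\geq 0$,*
$$
\operatorname{Tor}^T_n\big(B(-,H),B(G,-)\big)\cong\operatorname*{colim}_{L\in\mathcal S^{op}}R\mathcal G(L,H\times G)\otimes_{\mathbb Z}\Lambda^nK(L),
$$
$$
\operatorname{Ext}^n_T\big(B(G,-),M\big)\cong\operatorname{Nat}_{\mathcal G^{op}}\big(R\mathcal G(-,G)\otimes_{\mathbb Z}\Lambda^nK,\ M\big).
$$
*If $M(G)\neq0$, the last group is nonzero for every $n$. In particular, $D(B)\to D(T)$ is not fully faithful.*

I do not know whether Theorem C(1) holds for arbitrary $R$.

**Examples.** Fix a set of primes $\Pi$, and let $M(G)$ be the complex class functions on the $\Pi$-elements of $G$. If $\Pi$ omits exactly one prime, this is the span of the Brauer characters. For $f:H\to G$, let $f^*$ be precomposition, and put
$$(f_*\varphi)(g)=\frac1{|H|}\sum_{kf(h)k^{-1}=g}\varphi(h),$$
where $k\in G$ and $h$ runs over the $\Pi$-elements of $H$. These are pullback and fibre integration on groupoids of $\Pi$-elements. Forming these groupoids preserves homotopy pullbacks, so $M$ is a Mackey functor.

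The operator $t_p$ multiplies $\varphi(g)$ by the proportion of $\Pi$-elements in $p^{-1}(g)$. This proportion is positive, so $M$ is weakly deflative. For $\Pi=\{2\}$ and $p:S_3\to C_2$, the eigenvalues are $1/3$ and $1$. Thus $t_p$ is not even a scalar.

On the other hand, $T(1,-)$ is not tame, because it distinguishes $C_4\to C_2$ from $C_2\times C_2\to C_2$.

## 2. Types and chief factors

Following Eilenberg and Mac Lane, a *$G$-kernel* is a group $N$ with a homomorphism $\rho:G\to\operatorname{Out}(N)$. It is *simple* if $N\ne1$ and the only $\rho(G)$-stable normal subgroups of $N$ are $1$ and $N$. In that case $N$ is either a simple $\mathbb F_\ell G$-module for some prime $\ell$, or a product of nonabelian simple groups permuted transitively by $G$.

A simple kernel $V=(N,\rho_V)$ has a *standard extension* $s_V:E_V\to G$, where
$$
E_V=\begin{cases}N\rtimes G&\text{if $N$ is abelian,}\\ \operatorname{Aut}(N)\times_{\operatorname{Out}(N)}G&\text{otherwise.}\end{cases}
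$$
It is minimal of type $V$. Hence $\Sigma(G)$ is the set of isomorphism classes of simple $G$-kernels. For $x\in K(G)$, put
$$\ker x=\bigcap_{x_V\neq0}\ker\rho_V,\qquad \ker0=G.$$

For $f:H\to G$, define $f^*V\in K^+(H)$ as follows. If $V$ is abelian, take the sum of the composition factors of the restricted module. Otherwise take the sum, over the $H$-orbits of simple factors of $N$, of the corresponding subproducts with their outer $H$-actions. This is functorial, and conjugate homomorphisms give isomorphic kernels. So $K$ is a functor on $\mathcal G^{op}$.

If $G$ acts on a group $N$ by automorphisms, let $[N]=[N]_G$ be the sum of its composition factors as a group with operators, each regarded as a simple $G$-kernel. Normal subgroups always carry the conjugation action, so in that case these are chief factors.

We use three facts.

**(K1)** The class $[N]$ is additive in equivariant short exact sequences, and $f^*[N]_G=[N]_H$.

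Additivity is the Jordan–Hölder theorem. It reduces the second assertion to the simple case, where it is the definition.

**(K2)** Let $q:G'\to G$ be surjective. Then $q^*$ embeds $\Sigma(G)$ in $\Sigma(G')$, and $\ker q^*x=q^{-1}(\ker x)$. An element $x'\in K(G')$ lies in $q^*K(G)$ if and only if $\ker q\subset\ker x'$. The pullback of $s_V$ along $q$ is $s_{q^*V}$.

These statements are immediate from the definitions.

**(K3)** Let $p:E\to G$ be minimal of type $V$. Then $[\ker p]_E=p^*V$, and the pullback of $p$ along itself is isomorphic over $E$ to $s_{p^*V}$.

The first assertion is the definition of $V$. If $\ker p$ is abelian, the diagonal splits the pullback. Otherwise $\ker p$ has trivial centre, so conjugation already gives $E\cong E_V$ over $G$.

## 3. The category $W$ and the proof of Theorem A

### Construction

Let $\widetilde T(G,H)$ be free on the quadruples $[L,a,b,x]$ with $x\in K(L)$, up to isomorphism and conjugation. Compose quadruples with weights $x$ and $y$ by (1), giving $P_h$ the weight $\pi^*x+\pi'^*y$.

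This defines a category. Indeed, $K$ extends to finite groupoids by taking the sum over components, and isomorphic functors induce the same map. The groups $P_h$ are the components of the homotopy pullback. So the rule is composition of spans of groupoids carrying a class on the apex, and it is associative because pullback of classes is functorial.

The category $T$ is the weight-zero part of $\widetilde T$. Put $u^x=[G,\mathrm{id},\mathrm{id},x]$. Then $[L,a,b,x]=a_*u^xb^*$, and

$$
u^0=1,\qquad u^xu^y=u^{x+y},\qquad f^*u^x=u^{f^*x}f^*,\qquad u^xf_*=f_*u^{f^*x}. \tag{3}
$$

Conversely, (1) and (3) imply the composition rule. Thus extending a linear functor from $T$ to $\widetilde T$ amounts to giving operators that satisfy (3).

For a surjection $q:L'\to L$, put
$$q^\natural x=q^*x-[\ker q].$$
By (K1) this is functorial. Write $K^\natural$ for the resulting set-valued functor on $\mathcal S^{op}$. Impose on $\widetilde T$ the relations

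$$
[L',aq,bq,q^\natural x]=[L,a,b,x]. \tag{4}
$$

Their linear span is already a two-sided ideal. To see this, compose both sides with another quadruple. The double cosets agree, and the corresponding terms are related by a pullback $q_h$ of $q$. By (K1), $[\ker q_h]$ is the pullback of $[\ker q]$. So these terms again differ by a relation (4).

Define $W$ to be the quotient category, and let $\Phi:T\to\widetilde T\to W$ be the composite. Then

$$
W(G,H)=\operatorname*{colim}_{L\in\mathcal S^{op}}R[\mathcal G(L,H\times G)\times K^\natural(L)]. \tag{5}
$$

To recover the description in the introduction, set
$$\langle L,a,b,w\rangle=[L,a,b,w-[\ker(a,b)]].$$
Since $[\ker(aq,bq)]=[\ker q]+q^*[\ker(a,b)]$, relation (4) becomes invariance under inflation of $w$. By (K2), a quadruple is inflated from exactly one reduced quotient,
$$L/(\ker(a,b)\cap\ker w),$$
which we call its *reduction*. Inflation does not change the reduction. So the reduced symbols form a basis.

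Formula (2) follows from (K1) and the $P_h$-equivariant exact sequence
$$
1\to\ker(a,b)\times\ker(c,d)\to\ker(a\pi,d\pi')\xrightarrow{\,b\pi\,}k_h\to1.
$$
Forgetting weights and replacing groups by their images turns (2) into the double coset formula for transitive bisets [Bo, Lemma 2.3.24]. Hence $\varepsilon$ is a functor.

Finally, (K3) and (4) give

$$
\Phi(t_p)=u^{V(p)}\qquad\text{for minimal }p. \tag{6}
$$

### The tame ideal

Let $p,q$ be surjections onto $G$, let $f:H\to G$ be any homomorphism, and write $f^*p$ for the pullback of $p$. Formula (1) has a single term when $b$ or $c$ is surjective. Therefore

$$
f^*t_p=t_{f^*p}f^*,\qquad t_pf_*=f_*t_{f^*p},\qquad t_pt_q=t_{p\times_Gq}=t_qt_p. \tag{7}
$$

Put $t_V=t_{s_V}$, and put $t^x=\prod t_V^{x_V}$ for $x\in K^+(G)$. Let $\mathfrak t\subset T$ be the ideal generated by the elements $t_p-t_{V(p)}$ with $p$ minimal. The tame Mackey functors are exactly the $T/\mathfrak t$-modules.

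**Lemma 1.** *The following hold in $T/\mathfrak t$.*

(a) *If $p:E\to G$ is surjective and $[\ker p]=p^*x$, then $x\in K^+(G)$ and $t_p=t^x$.*

(b) *For $f:H\to G$ and $x\in K^+(G)$, we have $f^*t^x=t^{f^*x}f^*$ and $t^xf_*=f_*t^{f^*x}$.*

*Proof.* (a) Positivity follows from (K2). We induct on $|x|$, the case $x=0$ being trivial. Factor $p=p'q$ with $q$ minimal. The type $[\ker q]=q^*V(q)$ occurs in $p^*x$. By (K1) and (K2), there is a type $V$ occurring in $x$ such that $V(q)=p'^*V$ and $[\ker p']=p'^*(x-V)$. Hence
$$t_p=p'_*t_qp'^*=p'_*t_{p'^*V}p'^*=t_{p'}t_V=t^x.$$

(b) It suffices to treat $x=V$. Let $p=f^*s_V$, and let $g$ be the projection from its domain to $E_V$. By (K1) and (K3),
$$[\ker p]=g^*[\ker s_V]=g^*s_V^*V=p^*f^*V.$$
So $t_p=t^{f^*V}$ by (a). Now apply (7). ∎

### Proof of Theorem A

For minimal $p$, (7), (K2) and (K3) give the following identity in $T$:

$$
p^*(t_p-t_{V(p)})=0. \tag{8}
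$$

So every Mackey functor with injective inflations is tame.

**Part 1.** By (6), $\Phi$ inverts $t_p$ for every minimal $p$. Let $F:T\to A$ be any linear functor that does so. For minimal $p$, the morphism $F(p^*)$ is then a split monomorphism. By (8), $F$ kills $\mathfrak t$.

For $x\in K(G)$, put $\tau^x=\prod F(t_V)^{x_V}$. By Lemma 1(b), these operators satisfy (3) for nonnegative weights. Taking inverses gives (3) for all weights. So $F$ extends to $\widetilde T$.

Let $q$ be minimal of type $V$, so that $q^\natural x=q^*(x-V)$. Omitting $F$ from the notation,
$$a_*q_*\tau^{q^*(x-V)}q^*b^*=a_*t_q\tau^{x-V}b^*=a_*\tau^xb^*.$$
This is (4) for minimal $q$. Every surjection is a composite of minimal surjections and isomorphisms, so the extension descends to $W$. It is unique by (3) and (6).

A natural transformation that commutes with invertible operators also commutes with their inverses. Hence restriction along $\Phi$ is fully faithful, and its image consists of the weakly deflative functors.

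**Part 2.** By (6), $\Phi$ kills $\mathfrak t$. Define a linear map $\sigma:W^+(G,H)\to(T/\mathfrak t)(G,H)$ on reduced symbols by
$$\sigma\langle L,a,b,w\rangle=a_*t^{\,w-[\ker(a,b)]}b^*.$$
Then $\Phi\sigma=\mathrm{id}$.

Conversely, take a basis element $a_*b^*$ of $T$ with apex $L$. Put $N=\ker(a,b)$ and $C=N\cap\ker[N]$, and let $p:L\to L/C$ be the quotient map. The reduction of $\Phi(a_*b^*)$ is $\langle L/C,\bar a,\bar b,w\rangle$, where $p^*w=[N]$.

The element $y=w-[N/C]$ satisfies $p^*y=[C]$. By Lemma 1(a), $y$ is nonnegative, so $\Phi(a_*b^*)\in W^+$. The same lemma gives, modulo $\mathfrak t$,
$$a_*b^*=\bar a_*t_p\bar b^*=\bar a_*t^y\bar b^*=\sigma\Phi(a_*b^*).$$
Thus $\ker\Phi=\mathfrak t$ and $T/\mathfrak t\cong W^+$. ∎

## 4. Proof of Theorem B

**Part 1.** The ideal $J$ is spanned by the differences $\langle L,a,b,w\rangle-\langle L,a,b,0\rangle$. It is therefore generated by the elements $u^x-1$. Also $\Phi(I)\subset J$, since $\varepsilon\Phi(t_p)=1$.

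Each $t_p$ is unipotent in $T/I^n$. By Theorem A, the projection $T\to T/I^n$ extends to a functor $\Psi:W\to T/I^n$. It sends each $u^x-1$ into $I/I^n$, so it kills $J^n$. The induced functors between $T/I^n$ and $W/J^n$ are mutually inverse. One composite is the identity by construction, and the other is the identity by the uniqueness in Theorem A(1).

To find the basis, use the symbols $\langle L,a,b,w\rangle$ to write

$$
W(G,H)=\operatorname*{colim}_{L\in\mathcal S^{op}}R\mathcal G(L,H\times G)\otimes R[K(L)], \tag{9}
$$

with ordinary inflation maps. Write $e^w$ for the basis elements of the group algebra $R[K(L)]$, and let $\mathfrak m_L$ be its augmentation ideal.

The submodule $J^n(G,H)$ is spanned by the images of the modules $R\mathcal G(L,H\times G)\otimes\mathfrak m_L^n$. One inclusion follows from (2), because pullbacks preserve augmentation ideals. For the other, $\mathfrak m_L^n$ is spanned by the elements $e^w\prod_{i=1}^n(e^{x_i}-1)$. These give the morphisms
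$$a_*\,u^{w-[\ker(a,b)]}\prod_{i=1}^n(u^{x_i}-1)\,b^*\in J^n.$$

Put $z_V=e^V-1$. The monomials $\prod z_V^{x_V}$ with $x\in K^+(L)$ and $|x|<n$ form a basis of $R[K(L)]/\mathfrak m_L^n$. By (K2), this basis is compatible with inflation. Since colimits preserve cokernels,
$$
(W/J^n)(G,H)\cong\operatorname*{colim}_{L\in\mathcal S^{op}}R\big[\mathcal G(L,H\times G)\times\{x\in K^+(L):|x|<n\}\big].
$$
Passing to reductions gives the stated basis.

**Part 2.** By part 1, $I^n=\Phi^{-1}(J^n)$. So it suffices to prove $\bigcap J^n=0$.

For $m\geq 0$, let $U_m(L)\subset R[K(L)]$ be spanned by the $e^w$ with all $|w_V|\le m$. Let
$$Q_m(L)=R[K(L)]\big/(z_V^{2m+1}:V\in\Sigma(L)).$$
The projection $U_m(L)\to Q_m(L)$ is natural for surjections, and it is an isomorphism. In one variable, any $2m+1$ consecutive powers of $e^V$ form a basis modulo $(e^V-1)^{2m+1}$. The general case follows by taking tensor products.

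Let $0\ne\alpha\in W(G,H)$. In (9), $\alpha$ comes from $U_m$ for some $m$. Its image in
$$\operatorname*{colim}_L R\mathcal G(L,H\times G)\otimes Q_m(L)$$
is therefore nonzero. This module is the direct sum of its homogeneous parts for the total degree in the $z_V$, and $J^n$ maps into degrees at least $n$. Hence $\alpha\notin J^n$ for large $n$.

For the last assertion, a Mackey functor is killed by $I^n$ exactly when it has an $n$-step filtration with deflative quotients. Such functors are tame, since $\mathfrak t\subset I^n$, and tameness passes to products and subquotients. Conversely, a tame functor is a quotient of a direct sum of modules $(T/\mathfrak t)(G,-)$. Each of these embeds in $\prod_n(T/I^n)(G,-)$, and a direct sum embeds in the corresponding product. ∎

## 5. Proof of Theorem C

From now on $R$ is a $\mathbb Q$-algebra, and $\operatorname{colim}_L$ denotes the colimit over $\mathcal S^{op}$.

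We resolve $W(G,-)$ and $B(G,-)$ by chains of group extensions. A dévissage argument then reduces the computation of Tor to the homology of the free abelian groups $K(L)$.

### 5.1. Exactness of induction

The next property is called colimit-exactness by Pol and Strickland [PS]. We include a proof.

**Lemma 2.** *The functor $\operatorname{colim}_L$ is exact on functors $F:\mathcal S^{op}\to R\text{-Mod}$.*

*Proof.* Let $\Gamma_n$ be the quotient of the free group of rank $n$ by the intersection of the kernels of all its homomorphisms to groups of order at most $n$. Then $\Gamma_n$ is finite and surjects onto every group of order at most $n$. The intersection is fully invariant, so every $n$-tuple in $\Gamma_n$ is the image of the standard generators under an endomorphism.

Gaschütz's lemma [Gs] says that, under a surjection from a finite $n$-generated group, every generating $n$-tuple of the quotient lifts to a generating $n$-tuple. It follows that any two surjections $\Gamma_n\to L$ differ by an automorphism of $\Gamma_n$.

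Thus for $|L|\le n$ there is a canonical map $F(L)\to F(\Gamma_n)_{\operatorname{Aut}\Gamma_n}$. Choose $n_1<n_2<\cdots$ with $n_{k+1}\ge|\Gamma_{n_k}|$. The canonical maps give mutually inverse isomorphisms
$$\operatorname{colim}_LF(L)\cong\operatorname{colim}_kF(\Gamma_{n_k})_{\operatorname{Aut}\Gamma_{n_k}}.$$
Coinvariants of finite groups are exact over $R$, and so are sequential colimits. ∎

A *presheaf* is a functor $F:\mathcal G^{op}\to R\text{-Mod}$. For $A\in\{T,W,B\}$, an $A$-module has an underlying presheaf, given by the operations $f^*$. Let $F\mapsto A\otimes_{\mathcal G}F$ be the left adjoint of this forgetful functor.

The value $(A\otimes_{\mathcal G}F)(H)$ is generated by tensors $\alpha\otimes m$, with $\alpha\in A(L,H)$ and $m\in F(L)$, subject to $\alpha f^*\otimes m=\alpha\otimes f^*m$. The functor sends $R\mathcal G(-,G)$ to $A(G,-)$.

**Lemma 3.** *There are natural isomorphisms*
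$$
\begin{aligned}
(T\otimes_{\mathcal G}F)(H)&\cong\bigoplus_{L/\cong}\big(R\mathcal G(L,H)\otimes F(L)\big)_{\operatorname{Aut}L},\\
(W\otimes_{\mathcal G}F)(H)&\cong\operatorname{colim}_L R[\mathcal G(L,H)\times K^\natural(L)]\otimes F(L),\\
(B\otimes_{\mathcal G}F)(H)&\cong\operatorname{colim}_L R\mathcal G(L,H)\otimes F(L).
\end{aligned}
$$
*Consequently $A\otimes_T^{\mathbf L}(T\otimes_{\mathcal G}F)\simeq A\otimes_{\mathcal G}F$ for $A=W,B$.*

*Proof.* From right to left, the maps are $a\otimes m\mapsto a_*\otimes m$ in the first and third lines, and $(a,y)\otimes m\mapsto a_*u^y\otimes m$ in the second. They are well defined by (4) and by the relation $q_*q^*=1$ in $B$.

Both sides preserve colimits in $F$, so it suffices to take $F=R\mathcal G(-,G)$. The three statements are then the definition of $T$, formula (5), and the classification of transitive bisets by conjugacy classes of subgroups.

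By Lemma 2, all three functors are exact. Let $P_\bullet\to F$ be a projective resolution. Then $T\otimes_{\mathcal G}P_\bullet$ is a projective resolution of $T\otimes_{\mathcal G}F$. Applying $A\otimes_T-$ gives $A\otimes_{\mathcal G}P_\bullet$, which resolves $A\otimes_{\mathcal G}F$. ∎

### 5.2. A resolution

Let $\mathrm{Ch}_n(L)$ be the set of isomorphism classes over $L$ of chains
$$\gamma=\big(L=L_0\xleftarrow{q_1}L_1\xleftarrow{q_2}\cdots\xleftarrow{q_n}L_n\big)$$
of surjections with nontrivial kernels. Pullback makes $\mathrm{Ch}_n$ a functor on $\mathcal G^{op}$. Write $\gamma'\in\mathrm{Ch}_{n-1}(L_1)$ for the chain obtained by omitting $L_0$.

Fix $G$, and define the Mackey functors
$$C_n^W=T\otimes_{\mathcal G}R[\mathcal G(-,G)\times K\times\mathrm{Ch}_n].$$
For $1\le i\le n$, let the face map $d_i$ omit $L_i$. Define $d_0$ by adjunction from
$$(b,x;\gamma)\longmapsto (q_1)_*\otimes(bq_1,\ q_1^\natural x;\ \gamma').$$
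This assignment is natural in $L\in\mathcal G^{op}$, by (1) and (K1). Put $d=\sum(-1)^id_i$. Define an augmentation $C_0^W\to W(G,-)$ by $(b,x)\mapsto u^xb^*$.

Define $C^B_\bullet\to B(G,-)$ in the same way, with all weights deleted.

**Lemma 4.** *For $A=W,B$, this is a resolution of $A(G,-)$ by Mackey functors. Hence*
$$A\otimes_T^{\mathbf L}A(G,-)\simeq A\otimes_TC^A_\bullet.$$

*Proof.* By Lemma 3, a basis of $C_n^W(H)$ consists of the isomorphism classes of chains equipped with data $(a,b,x)$ on $L_0$. Use the coordinate $w=x+[\ker(a,b)]$, and give each $L_i$ the inflation of $(a,b,w)$. Then every $d_i$, including $d_0$, simply omits $L_i$. So $d^2=0$. The augmentation sends $(L_0,a,b,w)$ to $\langle L_0,a,b,w\rangle$, so it vanishes on boundaries.

Define a linear map $h$ on basis chains as follows. If $(L_0,a,b,w)$ is not reduced, prepend its reduction to the chain. If it is reduced, put $h=0$. In degree $-1$, send a basis element of $W(G,H)$ to its reduced representative. All members of a chain have the same reduction, so this is the usual contraction of a cone, and $dh+hd=\mathrm{id}$.

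The proof for $B$ is the same, with reduction $L_0/\ker(a,b)$. The last assertion follows because each $C_n^A$ is acyclic for $A\otimes_T-$, by Lemma 3. ∎

### 5.3. Dévissage

Let $X:\mathcal S^{op}\to\mathrm{Set}$ be a functor. Suppose that each $X(L)$ carries an action of $K(L)$, with $q^*(\kappa\cdot\xi)=q^*\kappa\cdot q^*\xi$. Define a complex
$$D_n(X)=\operatorname{colim}_LR[X(L)\times\mathrm{Ch}_n(L)].$$
For $i\ge1$, the face $d_i$ omits $L_i$, and
$$d_0(\xi;\gamma)=([\ker q_1]\cdot q_1^*\xi;\ \gamma').$$
By (K1), these maps are well defined on the colimit and satisfy the face identities.

**Proposition 5.** *There is an isomorphism*
$$H_n(D_\bullet(X))\cong\operatorname{colim}_LH_n\big(K(L);RX(L)\big).$$

*Proof.* **Step 1: the comparison map.** Let
$$\mathrm{Bar}_n(L)=R\big[X(L)\times(K^+(L)\smallsetminus\{0\})^n\big]$$
be the normalized bar complex of the monoid $K^+(L)$ with coefficients in $RX(L)$. It computes $H_*(K(L);RX(L))$, because $R[K(L)]$ is a localization of $R[K^+(L)]$. By Lemma 2, it suffices to construct a quasi-isomorphism
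$$\theta:\operatorname{colim}_L\mathrm{Bar}_\bullet(L)\to D_\bullet(X).$$

For $x\in K^+(L)$, let $s_x:E_x\to L$ be the fibre product over $L$ of $x_V$ copies of each $s_V$. Then $[\ker s_x]=s_x^*x$. Define
$$
\theta(\xi;x_1,\dots,x_n)=\big(\xi;\ L\leftarrow E_{x_1}\leftarrow E_{x_1}\times_LE_{x_2}\leftarrow\cdots\big).
$$
Call chains of this form *standard*.

By (K2), this assignment is natural for surjections. It is injective, since the classes of the successive kernels determine the $x_i$. It commutes with $d_i$ for $i\ge1$. Moreover, $d_0\theta(\xi;x_1,\dots,x_n)$ is the inflation along $s_{x_1}$ of $\theta(x_1\cdot\xi;x_2,\dots,x_n)$, so these two elements agree in the colimit. Thus $\theta$ is a chain map, and it is injective by Lemma 2.

**Step 2: the cokernel.** For a chain, write $E=L_n$ and $N=\ker(E\to L)$. The chain is equivalent to the surjection $E\to L$ together with a strict flag of normal subgroups of $E$ from $1$ to $N$.

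Call the chain *semisimple* if $N$ is generated by minimal normal subgroups of $E$. Pullback along a surjection does not change the lattice of normal subgroups of $E$ contained in $N$. So the semisimple chains and the nonsemisimple chains each form a subfunctor of $\mathrm{Ch}_n$ on $\mathcal S^{op}$. Standard chains are semisimple.

We claim that every semisimple chain becomes standard after a pullback. The lattice just mentioned is modular, and its top element is a join of atoms. Hence each of its elements is a join of atoms. We can therefore write $N=N_1\times\cdots\times N_r$, with each $N_j$ minimal normal in $E$, so that every member of the flag is a subproduct.

The chain then consists of partial fibre products over $L$ of the minimal surjections
$$E\Big/\prod_{k\ne j}N_k\longrightarrow L.$$
The map $E\to L$ factors through each of these. By (K3) and (K2), they all become standard extensions after pullback along $E\to L$. This proves the claim.

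It follows that the cokernel of $\theta$ in degree $n$ is
$$\operatorname{colim}_LR\big[X(L)\times\{\text{nonsemisimple chains in }\mathrm{Ch}_n(L)\}\big].$$

**Step 3: the cokernel is acyclic.** Filter it by $|N|$. The faces $d_0$ and $d_n$ strictly lower $|N|$, while the other faces preserve $E\to L$.

Let $\mathcal P(E,N)$ be the poset of normal subgroups of $E$ strictly between $1$ and $N$, and let $\widetilde C_\bullet$ denote the augmented chain complex of its order complex. Each graded piece of the filtration is the colimit over $L$ of the complexes
$$
RX(L)\otimes\bigoplus_{[E\to L]}\widetilde C_{\bullet-2}\big(\mathcal P(E,N)\big)_{\operatorname{Aut}(E/L)}.
$$
The sum is over the isomorphism classes of nonsemisimple surjections with a given kernel order.

Let $S$ be generated by the minimal normal subgroups of $E$ contained in $N$. Then $1<S<N$, and $U\cap S\ne1$ for every $U\in\mathcal P(E,N)$. Comparable maps of posets are homotopic [Q, §1]. So the inequalities $U\ge U\cap S\le S$ show that $\mathcal P(E,N)$ is contractible.

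Finite group coinvariants and $\operatorname{colim}_L$ are exact, so every graded piece is acyclic. The filtration is exhaustive and bounded below, so the cokernel is acyclic. ∎

### 5.4. Proof of Theorem C(1)

By Lemma 3, $(W\otimes_TC^W_\bullet)(H)=D_\bullet(X)$, where
$$X(L)=\mathcal G(L,H\times G)\times K^\natural(L)\times K(L),$$
$$\kappa\cdot(a,b,y,x)=(a,b,y+\kappa,x-\kappa).$$
Here $(a,b,y,x;\gamma)$ represents $a_*u^y\otimes(b,x;\gamma)$. The two definitions of $d_0$ agree because $u^y(q_1)_*=(q_1)_*u^{q_1^*y}$.

The action of $K(L)$ on $X(L)$ is free. Its orbit set is $\mathcal G(L,H\times G)\times K^\natural(L)$, through the coordinate $y+x$. By Proposition 5 and (5), the homology is concentrated in degree zero, where it equals $W(G,H)$. The identification is the multiplication map $(a,b,y,x)\mapsto a_*u^{y+x}b^*$.

By Lemma 4, the counit $W\otimes_T^{\mathbf L}M\to M$ is therefore an isomorphism for every representable $W$-module $M$. Representable modules generate $D(W)$, and both sides preserve sums and triangles. So the counit is always an isomorphism, and restriction is fully faithful.

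Complexes in the image have weakly deflative homology. Conversely, let $M\in D(T)$ have weakly deflative homology. We show that the unit $M\to W\otimes_T^{\mathbf L}M$ is an isomorphism.

If the homology lies in a single degree, this follows from Theorem A and full faithfulness. Truncation triangles then give the bounded case. If $M$ is homologically bounded below, $H_i$ of both sides depends only on $\tau_{\le i+1}M$, so the bounded case applies. A general $M$ is the homotopy colimit of its truncations $\tau_{\ge-k}M$, and both sides preserve homotopy colimits. ∎

### 5.5. Proof of Theorem C(2)

Now $(B\otimes_TC^B_\bullet)(H)=D_\bullet(X)$, where $X(L)=\mathcal G(L,H\times G)$ has the trivial action. Since $K(L)$ is free abelian,
$$H_n(K(L);R)=R\otimes_{\mathbb Z}\Lambda^nK(L).$$
Lemma 4 and Proposition 5 give the formula for Tor.

For Ext we need the module structure as well. Define the presheaf
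$$F_n=R\mathcal G(-,G)\otimes_{\mathbb Z}\Lambda^nK.$$

**Step 1: the complex splits.** For a chain $\gamma$, let $r:L_n\to L$ be the composite surjection, and let $\kappa_i\in K(L_n)$ be the inflation of $[\ker q_i]$. By (1) and (K1), the assignment
$$(b;\gamma)\longmapsto r_*\otimes(br\otimes\kappa_1\wedge\cdots\wedge\kappa_n)$$
is natural in $L\in\mathcal G^{op}$. It defines a map of $B$-modules
$$\psi:B\otimes_TC_n^B\to B\otimes_{\mathcal G}F_n.$$

We check that $\psi d=0$. Use Lemma 3 to inflate all terms to $L_n$, and let $\omega_i$ be the wedge product with $\kappa_i$ omitted. The resulting coefficient is
$$\omega_1+\sum_{i=1}^{n-1}(-1)^i(\omega_i+\omega_{i+1})+(-1)^n\omega_n=0.$$

The homology class $V_1\wedge\cdots\wedge V_n$ is represented by the bar cycle
$$\sum_{s\in S_n}\operatorname{sgn}(s)(V_{s(1)},\dots,V_{s(n)}).$$
The map $\psi\theta$ sends this cycle to $n!\,V_1\wedge\cdots\wedge V_n$. Since $n!$ is invertible, $\psi$ is a quasi-isomorphism to a complex with zero differential. Thus

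$$
B\otimes_T^{\mathbf L}B(G,-)\simeq\bigoplus_{n\ge0}(B\otimes_{\mathcal G}F_n)[n]\qquad\text{in }D(B). \tag{10}
$$

**Step 2: each $B\otimes_{\mathcal G}F_n$ is projective.** Up to sign, a basis of $F_n(L)$ is indexed by pairs $(b,Z)$, where $b\in\mathcal G(L,G)$ and $Z\subset\Sigma(L)$ has $n$ elements. Call such a pair *faithful* if
$$\ker b\cap\bigcap_{V\in Z}\ker\rho_V=1.$$
Let $U(Q)\subset F_n(Q)$ be spanned by the faithful pairs. Every pair is inflated from a faithful pair on a unique quotient. Hence, as a functor on $\mathcal S^{op}$,
$$F_n=\bigoplus_{Q/\cong}R\mathcal S(-,Q)\otimes_{R\operatorname{Aut}Q}U(Q).$$

Write $B(Q,H)=B^s(Q,H)\oplus B'(Q,H)$. Here $B^s$ is spanned by the transitive bisets whose stabilizer projects onto $Q$, and $B'$ is spanned by the others. Thus $B'$ consists of the sums of morphisms that factor through restriction to a proper subgroup of $Q$.

We have
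$$\operatorname{colim}_LR[\mathcal G(L,H)\times\mathcal S(L,Q)]=B^s(Q,H),$$
because $H$-conjugacy and $(H\times G')$-conjugacy agree for subgroups of $H\times G'$ that project onto $G'$, for any group $G'$. Lemma 3 now gives

$$
(B\otimes_{\mathcal G}F_n)(H)=\bigoplus_{Q/\cong}B^s(Q,H)\otimes_{R\operatorname{Aut}Q}U(Q). \tag{11}
$$

We use the Gluck–Yoshida idempotent of the rational Burnside ring [Bo, §2.5], in the form
$$e_Q=\frac1{|Q|}\sum_{Q'\le Q}|Q'|\,\mu(Q',Q)\operatorname{Ind}^Q_{Q'}\operatorname{Res}^Q_{Q'}\in B(Q,Q),$$
where $\mu$ is the Möbius function of the subgroup lattice. It is idempotent, commutes with automorphisms, and satisfies $\operatorname{Res}^Q_{Q'}e_Q=0$ for $Q'<Q$.

The formula shows that $\alpha e_Q-\alpha\in B'$ for all $\alpha\in B(Q,H)$. Also $B'e_Q=0$. Hence $\alpha\mapsto\alpha e_Q$ is an $\operatorname{Aut}Q$-equivariant isomorphism $B^s(Q,H)\to B(Q,H)e_Q$.

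Consider the map of $B$-modules
$$
\bigoplus_{Q/\cong}B(Q,-)e_Q\otimes_{R\operatorname{Aut}Q}U(Q)\longrightarrow B\otimes_{\mathcal G}F_n,\qquad\beta\otimes m\mapsto\beta\otimes m.
$$
Its source is projective, by averaging over $\operatorname{Aut}Q$. For $\alpha\in B^s(Q,H)$, it sends $\alpha e_Q\otimes m$ to $\alpha\otimes m$ plus terms involving restrictions of $m$ to proper subgroups of $Q$. In (11), these extra terms lie in summands indexed by groups of order less than $|Q|$. So the map is unitriangular, and hence an isomorphism.

**Step 3: conclusion.** By adjunction, (10) and projectivity,
$$
\operatorname{Ext}^n_T(B(G,-),M)\cong\operatorname{Hom}_B(B\otimes_{\mathcal G}F_n,M)\cong\operatorname{Nat}_{\mathcal G^{op}}(F_n,M).
$$

The trivial group is a zero object of $\mathcal G$, so the constant functor $\Lambda^nK(1)$ is a retract of $\Lambda^nK$. By Yoneda's lemma, $\operatorname{Hom}_{\mathbb Z}(\Lambda^nK(1),M(G))$ is a direct summand of this Ext group. The group $K(1)$ is free on the isomorphism classes of finite simple groups, so it has infinite rank. The summand is therefore nonzero for every $n$ whenever $M(G)\ne0$.

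In contrast, $\operatorname{Ext}^n_B(B(G,-),M)=0$ for $n>0$. So $D(B)\to D(T)$ is not fully faithful. ∎
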